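\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The Hermite-Joubert problem]{The Hermite-Joubert problem for four powers of $3$ and for other prime exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the theorem of Hermite and Joubert does not extend to degree $3^{k_1}+3^{k_2}+3^{k_3}+3^{k_4}$ when $k_1>k_2>k_3>k_4\geq 0$ and $k_1,k_2,k_3$ are distinct modulo $3$. We also extend Nguyen's theorem on sums of three powers of $3$ to all odd primes, subject to a condition on finitely many Bernoulli numbers, and make its relative version uniform and effective.
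\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The classical Hermite-Joubert problem is the case $p=3$, $n\geq 5$ of the following:

\begin{question}\label{q:HJ}
Fix an odd prime $p$ and a positive integer $n$. Does every field extension $E/F$ of degree $n$ and characteristic $0$ contain an element $\delta\neq 0$ with $\Tr_{E/F}(\delta)=\Tr_{E/F}(\delta^p)=0$?
\end{question}

For $p=3$, Hermite \cite{Her61} and Joubert \cite{Jou67} gave a positive answer in degrees $5$ and $6$; see also \cite{Cor87,Kra06}. Reichstein \cite{Rei99} gave a negative answer when $n$ is a power of $p$ or a sum of two distinct powers of $p$. Brassil and Reichstein \cite{BR17} allowed extensions of $F$ of degree prime to $p$, and reduced this variant to a diophantine problem. Completing their work on three powers, Nguyen \cite{Ngu17} proved that for $p=3$ the answer is negative for every sum of three distinct powers of $3$. To our knowledge, no negative case with more than three summands was known.

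\begin{theorem}\label{thm:four}
Let $n=3^{k_1}+3^{k_2}+3^{k_3}+3^{k_4}$, where $k_1>k_2>k_3>k_4\geq 0$ and $k_1,k_2,k_3$ are pairwise incongruent modulo $3$. Then the answer to Question~\ref{q:HJ} for $p=3$ is negative.
\end{theorem}

The first new degrees are $40$, $118$, $120$, $274$, $352$, $354$ and $360$. The number of negative cases $n\leq x$ obtained in this way has order $(\log x)^4$, against $(\log x)^3$ in \cite{Ngu17}. The precise result, Theorem~\ref{thm:precise}, treats sums of up to $p+1$ powers of any odd prime $p$, and survives all extensions of degree prime to $p$. In that form it is best possible over $\Q_p$ (Proposition~\ref{prop:sharp}).

For three summands we can drop the congruence condition. Let $B_j$ denote the Bernoulli numbers. Call a prime $p$ \emph{exceptional} if $5\leq p<75000$ and $p^3\mid B_{pi}$ for some even $i$ with $2\leq i\leq p-3$. By Kummer's congruence, regular primes are not exceptional. We know of no exceptional prime, but we have not carried out the finite computation that would rule them out.

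\begin{theorem}\label{thm:primes}
Let $p\geq 5$ be a prime and let $n=p^{k_1}+p^{k_2}+p^{k_3}$ with $k_1>k_2>k_3\geq 0$. If $p$ is not exceptional, then the answer to Question~\ref{q:HJ} is negative. For an exceptional $p$, the same holds outside a finite set of pairs $(k_1-k_3,k_2-k_3)$.
\end{theorem}

The relative form of Question~\ref{q:HJ} asks only about fields $F$ that contain a fixed field $F_0$. For $p=3$ and $F_0$ finitely generated, Nguyen \cite[Theorem~1.3]{Ngu17} used the Mordell-Lang theorem to show that his negative answer persists outside a finite set of pairs $(k_1-k_3,k_2-k_3)$. That argument is ineffective. We prove:

\begin{theorem}\label{thm:relative}
Let $F_0$ be a field of characteristic $0$ which contains, up to isomorphism, only $c<\infty$ cubic number fields of negative discriminant. There is a set $\cS$ of at most $3\cdot 7^{10}c$ pairs, effectively computable from these cubic fields, with the following property. If $n=3^{k_1}+3^{k_2}+3^{k_3}$ with $k_1>k_2>k_3\geq 0$ and $(k_1-k_3,k_2-k_3)\notin\cS$, then the answer to Question~\ref{q:HJ} for $p=3$ is negative relative to $F_0$.
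\end{theorem}

For instance, $\cS$ is empty when $F_0$ is the maximal abelian extension of $\Q$ or the field of all totally real numbers.

These results fall short of a complete answer to Question~\ref{q:HJ}, and we prove no new positive case of it. For $p=3$, the variant that allows extensions of degree prime to $3$ remains undecided here only for certain sums of four or five distinct powers of $3$. We describe them at the end of Section~\ref{sec:four}.

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}
In this section $p$ is an odd prime and $F_0$ is any field of characteristic $0$. Let $x_1,\ldots,x_n$ be indeterminates, write
$$\prod_{j=1}^n(T-x_j)=T^n+a_1T^{n-1}+\cdots+a_n,$$
and put $F_n=F_0(a_1,\ldots,a_n)$ and $E_n=F_n(x_1)$. We say that $n$ is \emph{obstructed over $F_0$} if, for every finite extension $F'/F_n$ of degree prime to $p$, the algebra $E'=F'\otimes_{F_n}E_n$ contains no $\delta\neq 0$ with $\Tr_{E'/F'}(\delta)=\Tr_{E'/F'}(\delta^p)=0$. In that case $E_n/F_n$ itself gives a negative answer to Question~\ref{q:HJ} relative to $F_0$.

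Write the base $p$ expansion of $n$ as
$$n=p^{k_1}+\cdots+p^{k_r},\qquad k_1\geq\cdots\geq k_r\geq 0,$$
where each exponent occurs at most $p-1$ times. Consider the system
\begin{equation}\label{eq:system}
\sum_{i=1}^r p^{k_i}y_i=\sum_{i=1}^r p^{k_i}y_i^p=0.
\end{equation}
The following criterion is due to Brassil and Reichstein \cite[Theorem~1.4 and Remark~11.3]{BR17}. We include a proof, in the spirit of \cite{Rei99}, to make clear that $F_0$ need not contain the $p$-th roots of unity.

\begin{proposition}\label{prop:criterion}
The integer $n$ is obstructed over $F_0$ if and only if \eqref{eq:system} has no non-zero solution in any finite extension of $F_0$ of degree prime to $p$.
\end{proposition}

\begin{proof}
Let $(y_i)$ be a non-zero solution in such an extension $F_1$. The subgroup $H=\prod_i S_{p^{k_i}}$ of $S_n$ has index prime to $p$, since both groups have order of $p$-adic valuation $(n-r)/(p-1)$. So $F'=F_1(x_1,\ldots,x_n)^H$ has degree prime to $p$ over $F_n$. The algebra $E'$ is a product of algebras of degrees $p^{k_1},\ldots,p^{k_r}$, and $\delta=(y_1,\ldots,y_r)$ shows that $n$ is not obstructed.

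Conversely, assume that $n$ is not obstructed, and let $F'$ witness this.

\textbf{Claim:} if $K\supseteq F_0$ is a field and $A$ is an \'etale $K$-algebra of degree $n$, then there are an extension $K'/K$ of degree prime to $p$ and $0\neq\delta\in K'\otimes_K A$ with $\Tr(\delta)=\Tr(\delta^p)=0$.

Since $K$ is infinite, $A\cong K[T]/(T^n+c_1T^{n-1}+\cdots+c_n)$ for some $c_j\in K$. In the basis $1,x_1,\ldots,x_1^{n-1}$ of $E_n$, the two traces are forms with coefficients in $\Z[a_1,\ldots,a_n]$. They have a non-trivial common zero in an extension of $K(a_1,\ldots,a_n)$ of degree prime to $p$, namely in a suitable factor of $F'\otimes_{F_n}K(a_1,\ldots,a_n)$. The degree of an extension is the sum of the products $ef$ over the places above a given discrete valuation. Hence the $(a_n-c_n)$-adic valuation has an extension with residue degree prime to $p$. We scale the zero to be primitive at that place and reduce it. Doing the same for $a_{n-1},\ldots,a_1$ proves the claim.

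We apply the claim to
$$K=F_0(t_{ij}:1\leq i\leq r,\ 1\leq j\leq k_i),\qquad A=\prod_{i=1}^r A_i,\qquad A_i=K(t_{i1}^{1/p},\ldots,t_{ik_i}^{1/p}),$$
where the $t_{ij}$ are indeterminates. Give $K$ the lexicographic monomial valuation. Its residue field is $F_0$, and its value group $\Gamma$ is free on the values of the $t_{ij}$. As the residue characteristic is $0$, we again have $[K':K]=\sum ef$. So there is an extension $w$ to $K'$ whose value group $\Gamma'$ and residue field $F_1$ satisfy $p\nmid[\Gamma':\Gamma][F_1:F_0]$. In particular $\Gamma'\cap\frac1p\Gamma=\Gamma$. Extend $w$ to an algebraic closure.

For fixed $i$, the monomials $\tau_i^J=\prod_j t_{ij}^{J_j/p}$ with $0\leq J_j<p$ have distinct values modulo $\Gamma'$. Thus $A_i'=K'\otimes_K A_i$ is a field, and for $x=\sum_J u_J\tau_i^J$ with $u_J\in K'$ we have
$$w(x)=\min_J w(u_J\tau_i^J),\qquad \Tr_{A_i'/K'}(x)=p^{k_i}u_0.$$
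It follows that $w(\Tr x)=w(x)$ whenever $w(x)\in\Gamma'$, which is the case for every non-zero $p$-th power. It also follows that if $w(x)\geq 0$, then the residue $\bar x$ lies in $F_1$ and $\Tr x$ has residue $p^{k_i}\bar x$.

Write $\delta=(\delta_1,\ldots,\delta_r)$ and $\mu=\min_i w(\delta_i)$. Different factors involve different variables. So if $\mu\notin\Gamma'$, the minimum is attained for only one $i$, and then $w(\Tr(\delta^p))=p\mu$, contradicting $\Tr(\delta^p)=0$. Hence we may scale $\delta$ so that $\mu=0$. The residues $y_i=\bar\delta_i$ are a non-zero solution of \eqref{eq:system} in $F_1$.
\end{proof}

Theorem~\ref{thm:four} is the case $p=3$, $r=4$, $F_0=\Q$ of the next result. Sorting the exponents by their residues goes back to the treatment of three powers in \cite{BR17}. What allows a fourth power is that the linear equation removes the smallest exponent from the comparison.

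\begin{theorem}\label{thm:precise}
Assume that $F_0$ has a discrete valuation $v\colon F_0^*\to\Z$ with $p\nmid v(p)$. If $k_1>\cdots>k_r$ and $k_1,\ldots,k_{r-1}$ are pairwise incongruent modulo $p$, then $n$ is obstructed over $F_0$.
\end{theorem}

The assumption on $F_0$ holds for $\Q_p$, for number fields unramified at $p$, and for number fields of degree prime to $p$.

\begin{proof}
Suppose that \eqref{eq:system} has a non-zero solution in an extension $F_1$ of degree prime to $p$. Some extension of $v$ to $F_1$ has ramification index prime to $p$. This gives a valuation $w\colon F_1^*\to\Z$ for which $w(p)$ is positive and prime to $p$. Put $g_i=k_i-k_r\geq 1$ for $i<r$. The linear equation reads $y_r=-\sum_{i<r}p^{g_i}y_i$. So $y_1,\ldots,y_{r-1}$ are not all zero, and
$$\sum_{i<r}p^{g_i}y_i^p=\Bigl(\sum_{i<r}p^{g_i}y_i\Bigr)^p.$$
The non-zero terms on the left have valuations that are distinct modulo $p$. Hence the left side has valuation exactly $\min_{i<r}(g_iw(p)+pw(y_i))$. The right side has valuation at least $\min_{i<r}(pg_iw(p)+pw(y_i))$, which is strictly larger. This contradiction and Proposition~\ref{prop:criterion} prove the theorem.
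\end{proof}

To see how far this theorem can be pushed, we look at three summands. For integers $a>b\geq 1$, set
$$\Phi_{a,b}(x,y)=p^ax^p+p^by^p-(p^ax+p^by)^p.$$
When $r=3$ and $k_1>k_2>k_3$, eliminating $y_3$ turns \eqref{eq:system} into $\Phi_{a,b}(y_1,y_2)=0$ with $(a,b)=(k_1-k_3,k_2-k_3)$. If $a=b+pm$ for an integer $m$, the substitution $X=p^mx$, $Y=y$ gives
\begin{equation}\label{eq:XY}
p^{-b}\Phi_{a,b}=X^p+Y^p-C(NX+Y)^p,\qquad C=p^{(p-1)b},\quad N=p^{(p-1)m}.
\end{equation}

\begin{lemma}\label{lem:newton}
If $a\equiv b\pmod p$, then over $\Q_p$ the form $\Phi_{a,b}$ is the product of a linear form and an irreducible form of degree $p-1$.
\end{lemma}

\begin{proof}
Put $X=T-1$ and $Y=1$ in \eqref{eq:XY}. The leading coefficient is a $p$-adic unit, the coefficients of $T,\ldots,T^{p-1}$ have valuation $1$, and the constant term has valuation $(p-1)b\geq 2$. The Newton polygon therefore consists of a side of length $1$ and a side of length $p-1$ and slope $-1/(p-1)$.
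\end{proof}

\begin{proposition}\label{prop:sharp}
The following hold.
\begin{itemize}
\item[(i)] The integer $n$ is obstructed over $\Q_p$ if and only if $k_1>\cdots>k_r$ and $k_1,\ldots,k_{r-1}$ are pairwise incongruent modulo $p$.
\item[(ii)] If $p=3$ and $r\geq 4$, then \eqref{eq:system} has non-zero solutions in $\R$ and in $\Q_\ell$ for every prime $\ell\neq 3$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) One direction is Theorem~\ref{thm:precise}. If $k_i=k_j$ with $i\neq j$, take $y_i=1$, $y_j=-1$ and the other coordinates zero. If the exponents are distinct and $k_i\equiv k_j\pmod p$ with $i<j<r$, then Lemma~\ref{lem:newton} gives a solution supported on $\{i,j,r\}$.

(ii) Keep only $y_1,\ldots,y_4$ and write $w_i=3^{k_i}$. We must find a point on the cubic curve $G(y):=\sum w_iy_i^3=0$ in the plane $\sum w_iy_i=0$. A real point exists because the degree is odd. For $\ell\neq 3$ it suffices, by Hensel's lemma, to find a smooth point over $\F_\ell$. By the Jacobian criterion, a point of the reduction is singular exactly when $y_1^2=\cdots=y_4^2$. For $\ell=2$ we can thus take $(1,1,0,0)$.

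Let $\ell\geq 5$. If the reduction is smooth, it has a point by Hasse's bound. Otherwise it has a singular point $\epsilon\in\{\pm1\}^4$, and for $x$ in the hyperplane $\sum w_ix_i=0$ we have
$$G(z\epsilon+x)=3zq(x)+G(x),\qquad q(x)=\sum w_i\epsilon_ix_i^2.$$
A non-degenerate quadratic form in four variables does not vanish on a hyperplane. Choose $x$ over $\F_\ell$ in the hyperplane with $q(x)\neq 0$. Then $z=-G(x)/(3q(x))$ gives a smooth point.
\end{proof}

So for $p=3$ and $r\geq 4$, the degrees in Theorem~\ref{thm:four} are exactly those for which \eqref{eq:system} has no non-zero solution in some completion of $\Q$. The congruence condition cannot simply be dropped over $\Q$ either.

\begin{example}\label{eg:pairs}
Suppose that $k_i=k_j+pm$ and $k_{i'}=k_{j'}+pm'$ for four distinct indices. Put $y_j=-p^my_i$ and $y_{j'}=-p^{m'}y_{i'}$, and set the remaining coordinates equal to zero. The equation of degree $p$ then holds identically in $y_i,y_{i'}$, so \eqref{eq:system} has a non-zero rational solution. For $n=81+27+3+1$ we get $(1,-3,-3,9)$. Two such pairs always exist when $r\geq p+3$. We claim no novelty for this observation; compare \cite{BR17}.
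\end{example}

For $p=3$, the results above and those of \cite{Ngu17} decide whether $n$ is obstructed over $\Q$ except in two cases, both with distinct exponents. In the first, $r=4$, two of $k_1,k_2,k_3$ are congruent, and Example~\ref{eg:pairs} does not apply; the smallest instance is $n=94$. In the second, $r=5$ and the three residue classes contain $3$, $1$ and $1$ of the exponents. In these cases \eqref{eq:system} defines a cubic curve or surface with points everywhere locally, and we do not know when it has a rational point.

\section{Proof of Theorem~\ref{thm:primes}}\label{sec:primes}
In this section $F_0=\Q$ and $p\geq 5$. An irreducible binary form of degree $p$ has no non-trivial zero in an extension of degree prime to $p$. By Proposition~\ref{prop:criterion}, the next statement therefore shows that the degrees in Theorem~\ref{thm:primes} are even obstructed over $\Q$.

\begin{theorem}\label{thm:irreducible}
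If $p$ is not exceptional, then $\Phi_{a,b}$ is irreducible over $\Q$ for all $a>b\geq 1$. If $p$ is exceptional, this holds for all but finitely many pairs $(a,b)$.
\end{theorem}

Assume that $\Phi_{a,b}$ is reducible. Then it has a zero of degree prime to $p$, so $a=b+pm$ with $m\geq 1$ by Theorem~\ref{thm:precise} and Proposition~\ref{prop:criterion}. By Lemma~\ref{lem:newton}, one of its factors over $\Q$ is linear. With $C$ and $N$ as in \eqref{eq:XY}, we obtain coprime integers $X$ and $Y$ such that
\begin{equation}\label{eq:fermat}
X^p+Y^p=CZ^p,\qquad Z=NX+Y.
\end{equation}
Since $p$ divides $C$ and $N$, we have $p\nmid XYZ$, and $X,Y,Z$ are pairwise coprime. We may take $X>0$. As in the case $p=3$ in \cite{Ngu17}, reduction modulo $X$ gives
\begin{equation}\label{eq:divides}
X\mid C-1.
\end{equation}

Put $t=-Y/X$, so that
\begin{equation}\label{eq:t}
t^p-1=C(t-N)^p.
\end{equation}
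If $t\leq N$, then \eqref{eq:t} forces $t\leq 1$. But then $1-t^p\leq(1+|t|)^p\leq(N-t)^p$, which contradicts \eqref{eq:t}. So $t>N$. Since $C\geq p^{p-1}>3^p$, equation \eqref{eq:t} also gives $3(t-N)<t$. Hence
\begin{equation}\label{eq:size}
N<t<\tfrac32N.
\end{equation}

This already proves the finiteness assertion. Write $C=p^{pq+j}$ with $0\leq j<p$. Then $[X:Y:p^qZ]$ lies on one of the $p$ curves $x^p+y^p=p^jz^p$, which have genus at least $2$. By Faltings' theorem \cite{Fal83}, $t$ lies in a finite set. Now $t$ determines $N$ by \eqref{eq:size}, and then $C$ by \eqref{eq:t}.

It remains to show that $p$ is exceptional. We first compare $C$ with $N$, then bound $p$, and finally treat the small primes by descent.

\begin{lemma}\label{lem:CN}
We have $C\leq N$.
\end{lemma}

\begin{proof}
Otherwise $p^4N\mid C$. We work in $\Z_p$, where $t$ and $t-N$ are units. By \eqref{eq:t}, $t\equiv 1\pmod p$ and $v_p(t-1)=v_p(t^p-1)-1=v_p(C)-1$. In particular $t\equiv 1\pmod{p^2N}$, and so
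$$\frac{p(t-1)}{C}=\frac{p\,(t-N)^p}{1+t+\cdots+t^{p-1}}\equiv 1\pmod{pN}.$$
Consider $W=(C-1)\,p(t-1)/C$. It lies in $\Z_p$, and it lies in $\Z[1/p]$ by \eqref{eq:divides}. Thus $W$ is an integer, and $W\equiv-1\pmod{pN}$. Since $0<W<\frac32pN$ by \eqref{eq:size}, we get $W=pN-1$. Solving for $t$ gives
$$t-N=1-\frac1p+\frac{N-1/p}{C-1},\qquad\text{hence}\qquad 1-\frac1p<t-N<1.$$
Now \eqref{eq:t} yields
$$N^p<t^p-1<C<N^p\Bigl(1+\frac1N\Bigr)^p\Bigl(1-\frac1p\Bigr)^{-p}<1.01\cdot\Bigl(\frac54\Bigr)^5N^p<4N^p.$$
This is impossible, because $C/N^p$ is a power of $p$.
\end{proof}

\begin{lemma}\label{lem:bound}
We have $p<75000$.
\end{lemma}

\begin{proof}
We use the following case of a theorem of Laurent \cite[Corollary~2]{Lau08}. Let $\alpha_1,\alpha_2>1$ be multiplicatively independent rational numbers, let $b_1,b_2$ be positive integers, and let $H_i\geq\max\{h(\alpha_i),1\}$, where $h$ is the logarithmic height. Put $b'=b_1/H_2+b_2/H_1$. Then $\Lambda=b_2\log\alpha_2-b_1\log\alpha_1$ satisfies
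\begin{equation}\label{eq:laurent}
\log|\Lambda|\geq-25.2\,\bigl(\max\{\log b'+0.38,\ 10\}\bigr)^2H_1H_2.
\end{equation}

Take $\alpha_1=p$, $\alpha_2=Y/Z=t/(t-N)$, $b_1=(p-1)b$ and $b_2=p$. The $\alpha_i$ are multiplicatively independent because $\alpha_2>1$ is a $p$-adic unit. By \eqref{eq:t} and \eqref{eq:size},
$$0<\Lambda=\log\frac{t^p}{t^p-1}<2N^{-p}.$$
By \eqref{eq:divides}, \eqref{eq:size} and Lemma~\ref{lem:CN}, we have $|Z|<|Y|=tX<\frac32N^2$.

Suppose that $p\geq 75000$. We may then take $H_1=\log p$ and $H_2=2.01\log N$. Since $b_1\log p=\log C\leq\log N$, we have $b'<1+p/\log p<p/2$. So the maximum in \eqref{eq:laurent} is less than $\log p$, and
$$p\log N-\log 2<25.2\cdot 2.01\,(\log p)^3\log N.$$
Hence $p<51(\log p)^3$. But $x/(\log x)^3$ is increasing for $x>e^3$ and exceeds $52$ at $x=75000$.
\end{proof}

Let $\zeta$ be a primitive $p$-th root of unity. Put $R=\Z[\zeta]$, $R^+=\Z[\zeta+\zeta^{-1}]$, $\pi=1-\zeta$ and $\lambda=\pi\bar\pi$, and let $h^+$ be the class number of $R^+$. Wagstaff \cite{Wag78} verified that $p\nmid h^+$ for all $p<125000$. Moreover, $C$ is a real unit times $\lambda^\nu$, where
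$$\nu=\tfrac12(p-1)^2b\geq\tfrac12(3p-1).$$
Thus \eqref{eq:fermat}, Lemma~\ref{lem:bound} and the following proposition show that $p$ is exceptional, and complete the proof of Theorem~\ref{thm:irreducible}.

\begin{proposition}\label{prop:descent}
Assume that $p\nmid h^+$ and that $p^3\nmid B_{pi}$ for $i=2,4,\ldots,p-3$. Then the equation
$$\omega^p+\theta^p=\eta\lambda^\nu\xi^p$$
has no solution in which $\omega,\theta,\xi\in R^+$ are pairwise coprime and prime to $\pi$, $\eta$ is a unit of $R^+$, and $\nu\geq(3p-1)/2$ is an integer.
\end{proposition}

This is the descent of Kummer and Vandiver for the second case of Fermat's equation, as presented in \cite[Chapter~9]{Was97}. We go through it because our exponent $\nu$ may be smaller than the one that occurs there. Under the assumptions of the proposition, we have the following standard facts.
\begin{itemize}
\item[(a)] If $\alpha\in R^+$ is prime to $\pi$ and $\alpha R$ is the $p$-th power of an ideal, then $\alpha$ is a real unit times the $p$-th power of an element of $R^+$. This is immediate from $p\nmid h^+$.
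\item[(b)] If $\alpha\in\Q(\zeta)$ satisfies $\alpha\bar\alpha=1$ and $\alpha\equiv1\pmod{\pi^{p+1}}$, and $\alpha R$ is the $p$-th power of a fractional ideal, then $\alpha$ is a $p$-th power \cite[Lemmas~9.1 and 9.2]{Was97}.
\item[(c)] A unit of $R$ that is congruent to a rational integer modulo $p^2$ is a $p$-th power \cite[Corollary~8.23]{Was97}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Choose a solution for which $\xi$ is divisible by as few distinct prime ideals of $R$ as possible. The factors $\omega+\zeta^j\theta$ of the left side are congruent modulo $\pi$, so all of them are divisible by $\pi$. No other prime divides two of them. Being real, $\omega+\theta$ is divisible by $\pi^2$. So for $j\not\equiv 0\pmod p$ the element
$$\beta_j=\frac{\omega+\zeta^j\theta}{1-\zeta^j}=\omega+\frac{\zeta^j}{1-\zeta^j}(\omega+\theta)$$
of $R$ is prime to $\pi$. It follows that
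$$(\omega+\theta)R=\pi^{2\nu-p+1}\fb_0^p,\qquad \beta_jR=\fb_j^p,$$
where $\fb_0,\ldots,\fb_{p-1}$ are pairwise coprime ideals with product $\xi R$. Since $2\nu-p\geq 2p-1$, we have $\beta_j\equiv\omega\pmod{p^2}$. Also $\bar\beta_j=\beta_{-j}$, and
\begin{equation}\label{eq:difference}
\beta_j-\bar\beta_j=\frac{1+\zeta^j}{1-\zeta^j}(\omega+\theta).
\end{equation}

By (a), $\fb_0=\rho_0R$ for some $\rho_0\in R^+$. Applying (a) to $\beta_j\bar\beta_j$ and (b) to $\beta_j/\bar\beta_j$, we see that $\beta_j^2$ is a real unit times a $p$-th power. As $p$ is odd, we get
$$\beta_j=\eta_j\rho_j^p$$
with a real unit $\eta_j$ and $\rho_j\in R$.

\textbf{Claim:} $\eta_1/\eta_2$ is a $p$-th power.

After multiplying $\rho_j$ by a power of $\zeta$, we may assume that $\rho_j\equiv\bar\rho_j\pmod{\pi^2}$. The elements $\rho_j$ and $\bar\rho_j$ are coprime, and $(\rho_j^p-\bar\rho_j^p)R=\pi^{2\nu-p}\fb_0^p$ by \eqref{eq:difference}. We factor $\rho_j^p-\bar\rho_j^p$ as we factored $\omega^p+\theta^p$. This shows that $\pi^{2\nu-2p+1}$ divides $\rho_j-\bar\rho_j$, and that
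$$\gamma_j=\frac{\rho_j-\zeta\bar\rho_j}{1-\zeta}=\rho_j+\frac{\zeta}{1-\zeta}(\rho_j-\bar\rho_j)$$
generates the $p$-th power of an ideal prime to $\pi$. Since $2\nu-2p\geq p-1$, we have $\gamma_j\equiv\rho_j\pmod p$. The element $\gamma_j$ is real, so by (a) it is a unit $\epsilon_j$ times a $p$-th power. Every $p$-th power in $R$ is congruent to a rational integer modulo $p$. Hence $\rho_j\equiv\epsilon_jc_j\pmod p$ for some $c_j\in\Z$ prime to $p$, and therefore
$$\omega\equiv\eta_j\rho_j^p\equiv\eta_j\epsilon_j^pc_j^p\pmod{p^2}.$$
So the unit $\eta_1\epsilon_1^p/(\eta_2\epsilon_2^p)$ is congruent to a rational integer modulo $p^2$, and (c) proves the claim.

Multiplying $\rho_1$ by a unit, we may now assume that $\eta_1=\eta_2$. Put $\lambda_j=2-\zeta^j-\zeta^{-j}$. Then $\beta_j\bar\beta_j=(\omega+\theta)^2/\lambda_j-\omega\theta$, and so
$$\eta_2^2\bigl((\rho_1\bar\rho_1)^p-(\rho_2\bar\rho_2)^p\bigr)=(\omega+\theta)^2\,\frac{\lambda_2-\lambda_1}{\lambda_1\lambda_2}.$$
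Since $p\geq 5$, the element $\lambda_2-\lambda_1=-\zeta^{-2}(1-\zeta)(1-\zeta^3)$ is a unit times $\lambda$. Hence
$$(\rho_1\bar\rho_1)^p+(-\rho_2\bar\rho_2)^p=\eta'\lambda^{2\nu-p}(\rho_0^2)^p$$
for a real unit $\eta'$. The indices $0,\pm1,\pm2$ are distinct modulo $p$ and $2\nu-p\geq\nu$, so this is another solution of the required kind.

By minimality, every prime divisor of $\xi$ divides $\fb_0$, and so $\beta_1$ is a unit. All conjugates of $\beta_1/\bar\beta_1$ have absolute value $1$, so it is a root of unity. It is congruent to $1$ modulo $\pi^2$, hence equal to $1$. Now \eqref{eq:difference} gives $\omega+\theta=0$, which contradicts $\xi\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:relative}}\label{sec:relative}
In this section $p=3$. By Nguyen's theorem \cite[Theorem~3.1]{Ngu17}, every sum of three distinct powers of $3$ is obstructed over $\Q$. By Proposition~\ref{prop:criterion}, the cubic form $\Phi_{a,b}$ is therefore irreducible for all $a>b\geq1$. Let $K_{a,b}$ be the cubic field that it defines. Theorem~\ref{thm:relative} is a consequence of:

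\begin{theorem}\label{thm:cubic fields}
The following hold.
\begin{itemize}
\item[(i)] For $k\geq0$, the integer $3^k(3^a+3^b+1)$ is obstructed over a field $F_0$ of characteristic $0$ if and only if $K_{a,b}$ does not embed in $F_0$.
\item[(ii)] Each $K_{a,b}$ has negative discriminant.
\item[(iii)] A given cubic field is isomorphic to $K_{a,b}$ for at most $3\cdot7^{10}$ pairs $(a,b)$, and these pairs can be effectively determined.
\end{itemize}
\end{theorem}

\begin{proof}
A binary cubic form has a non-trivial zero in an extension of $F_0$ of degree prime to $3$ if and only if it has one in $F_0$. So (i) follows from Proposition~\ref{prop:criterion}.

Put $A=3^a$ and $B=3^b$. Then
$$\Phi_{a,b}=A(1-A^2)x^3-3A^2Bx^2y-3AB^2xy^2+B(1-B^2)y^3$$
has discriminant $-27A^2B^2D$, where
$$D=(A^2-B^2+1)^2-4A^2=(A^2-B^2-1)^2-4B^2.$$
With $M=A^2-B^2-1\geq 8B^2-1$, we have $(M-1)^2<D<M^2$. Hence $D$ is positive and not a square. This proves (ii). It also shows that the isomorphism class of $K_{a,b}$ determines the real quadratic field $L=\Q(\sqrt D)$.

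Now consider the algebraic integer
$$u=\frac{A^2-B^2+1+\sqrt D}{2}\in L.$$
The norms of $u$ and $1-u$ are $9^a$ and $9^b$. So $u$ determines $(a,b)$, and both $u$ and $1-u$ are $S$-units, where $S$ consists of the infinite places of $L$ and the places above $3$. Note that $|S|\leq 4$. By a theorem of Evertse \cite{Eve84}, the equation $u+u'=1$ has at most $3\cdot7^{[L:\Q]+2|S|}\leq3\cdot7^{10}$ solutions in $S$-units of $L$. By a theorem of Gy\H{o}ry \cite{Gyo79}, their heights are effectively bounded in terms of $L$ and $S$. This bounds $a$ effectively, and proves (iii).
\end{proof}

Theorem~\ref{thm:relative} has no analogue for four powers. Over $F_0=\Q(3^{1/3})$ all powers of $3$ are cubes, so the construction of Example~\ref{eg:pairs} solves \eqref{eq:system} whenever $r\geq4$. Some hypothesis on $F_0$ is therefore needed in Theorem~\ref{thm:precise}.

\end{document}
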